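# Two-Stage and Joint Inference in Spatial Record Linkage: A Sharp Threshold for Linkage-Averaging and a Method Valid at Every Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeated scans of a forest must be linked before tree growth can be estimated. Linkage-averaging (LA) accounts for the uncertainty in this step by averaging downstream posteriors over draws of the linkage. Drew, Kaplan and Breckheimer (2025) showed that this average is a posterior under a prior built from the downstream data, and interpreted their result as equivalence with a joint model. We determine when the equivalence holds in the Poisson form of their model. For a domain of area $n$ and location noise $\sigma\to0$, we find the limiting total variation distance between the two posteriors as an explicit function of $\sqrt n\,\sigma^2\log\sigma^{-2}$. For a Gaussian growth model, the distance vanishes if and only if this quantity does, and LA is inconsistent at every fixed noise level. We then show that averaging likelihoods within spatial tiles gives a two-stage procedure that recovers the joint posterior at every noise level and tree density. The main step is a Bernstein–von Mises theorem for the joint posterior that needs no assumption on the decay of correlations between links.

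## 1. Introduction

Growth is measured by comparing two records of the same individual. When records carry no identifier, the correspondence must be estimated, and errors in it bias later regressions (Neter, Maynes and Ramanathan (1965); Lahiri and Larsen (2005)). A joint Bayesian model treats the linkage and the regression together (Gutman, Afendulis and Zaslavsky (2013); Steorts, Tancredi and Liseo (2018)), but must be refitted for each new analysis. Two-stage methods allow one set of linkage draws to serve many analyses.

Sadinle (2018) introduced linkage-averaging (LA) for population size estimation, where the downstream data are a function of the linkage. Drew, Kaplan and Breckheimer (2025), henceforth DKB, extended it to models with auxiliary data. Their Theorem 4.1 says that the LA distribution is the marginal posterior obtained when the downstream posterior is treated as a conditional prior. That prior already depends on the responses, so the theorem identifies LA as a cut distribution (Plummer (2015); Jacob et al. (2017)). It does not compare LA with the posterior of a joint model for locations and responses. In the simulations of DKB, the coverage of 90% LA intervals for the error variance falls from 0.89 to 0 as noise and density increase.

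That such procedures can be biased is well recognized (Kamat and Gutman (2024)), and Hu and Reiter (2025) propose a mixture correction which they assess by simulation. The asymptotic theory of cut distributions in Pompe, Kasprzak and Jacob (2021) concerns a first-stage parameter of fixed dimension, whereas a linkage grows with the data. For geometric matching, Kunisky and Niles-Weed (2022) obtain recovery thresholds. When noise is comparable to the spacing between points, Fan, Wee and Yang (2026) prove local approximations to the matching posterior in dimension one, and leave higher dimensions open because phase transitions may occur. For the cluster processes underlying the DKB model, asymptotic normality has been established for estimating functions and composite likelihoods (Waagepetersen (2007); Shiotani and Yoshida (2024)). We know of no corresponding result for the full posterior.

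We prove two theorems. The first gives the exact limiting distance between LA and the joint posterior. The second shows that a different average of first-stage draws achieves the equivalence at every noise level. The procedure combines block likelihoods (Rydén (1994)) with Monte Carlo likelihood (Geyer (1994)); our contribution is the proof that it loses nothing asymptotically.

Section 2 specifies the models and procedures, Section 3 states the results, and Section 4 discusses their scope. The proofs are in Appendices A–C.

## 2. Models and Notation

We first describe the linkage model, then the downstream model, and finally the posteriors to be compared. Total variation distance is denoted by $d_{\rm TV}\in[0,1]$, the standard normal distribution function by $\Phi$, and the $\mathrm{Normal}_2(0,v\,\mathrm{Id})$ density by $\phi_v$. Positive constants $c,C$ may change between lines.

### 2.1. Record Linkage Model

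Latent locations form a Poisson process on $\mathbb R^2$ with intensity $\rho$. The individual at $s$ produces $K_i\sim\mathrm{Poisson}(\nu_i)$ records in file $i=1,2$, at locations
$$y_j\sim\mathrm{Normal}_2(s+t_i,\sigma^2\mathrm{Id}),\qquad t_1=0,\quad t_2=t,$$
with all these variables independent. Write $K=K_1+K_2$ and $\eta=(\rho,\nu_1,\nu_2,\sigma,t)$. Individuals $\xi$ with $K\ge1$ have intensity
$$\kappa_\eta(\xi)=\rho e^{-\nu_1-\nu_2}\prod_{j\in\xi}\nu_{i(j)}\,\phi_{\sigma^2}(y_j-s-t_{i(j)})$$
relative to a parameter-free measure, where $i(j)$ is the file of record $j$. We observe the records in a square $D$ of area $n$.

This is the DKB model with Poisson counts in place of fixed totals, cropping to $D$ in place of truncation, and zero rotation, as in their data analysis. It allows duplicates and missed trees.

### 2.2. Downstream Growth Model

Covariates come from an observed field $X$ on $\mathbb R^2$, independent of the variables above. We take $X$ to be stationary and mixing, with a parameter-free law and nonrandom bounds on its size and Lipschitz constant.

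First-file records carry independent positive volumes with a known law. Let $u$ be an individual's total first-file volume, capped at a fixed maximum, so that $u=0$ when $K_1=0$. Its *design* is $x=(u,X(s))$. Each of its second-file records carries an independent response $g_j$ with density $f_\vartheta(g\mid x)$.

Our leading example is the *Gaussian growth model*. Here $\vartheta=(\beta,\tau^2)$ ranges over a product set with $\tau^2$ bounded away from zero, and
$$g\mid x\sim\begin{cases}\mathrm{Normal}(m_\beta(x),\tau^2),&u>0,\\ \mathrm{Normal}(m_0,\varsigma^2),&u=0.\end{cases}$$
The mean $m_\beta$ is bounded and uniformly Lipschitz in $\beta$. For example, it may be the initial volume plus a Michaelis–Menten increment. The constants $m_0,\varsigma$ are known, so unlinked records drop out of the downstream likelihood. We assume $m_\beta\ge m_0+c_0$ for some $c_0>0$, and $\varsigma\ge\tau$, throughout the parameter set.

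The parameter $\theta=(\eta,\vartheta)$ ranges over a product $\mathcal T$ of compact convex sets with nonempty interiors, on which $\rho,\nu_1,\nu_2,\sigma>0$. Known coordinates of $\eta$ are omitted from $\theta$. The prior density $\pi$ is continuous and positive on $\mathcal T$.

### 2.3. Two-Stage Strategies

The first-stage data $Y$ consist of $X$ and the locations, file labels and first-file volumes of the records in $D$. Let $G$ be the responses in $D$. Let $Z$ be the collection of individuals having a record in $D$, with responses removed. Thus $Z$ contains the linkage and the latent locations. The joint posterior is $p_{\rm J}(\theta)\propto\pi(\theta)p_\theta(Y,G)$.

When $\eta$ is known, put $p_{\rm AD}(\vartheta\mid Z,G)\propto\pi(\vartheta)\prod_jf_\vartheta(g_j\mid x_j(Z))$. Then
$$p_{\rm LA}=\int p_{\rm AD}(\cdot\mid Z,G)\,p(dZ\mid Y),\qquad p_{\rm J}=\int p_{\rm AD}(\cdot\mid Z,G)\,p(dZ\mid Y,G).\tag{1}$$

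Our alternative, *tile-averaging*, also allows $\eta$ to be unknown. Fix a reference value $\bar\eta$ with $\kappa_{\bar\eta}\ge\kappa_\eta$ throughout $\mathcal T$. If $\eta$ is known, take $\bar\eta=\eta$. Otherwise take $\bar t=0$ and $\bar\sigma>\max\sigma$, then $\bar\nu_1,\bar\nu_2$ large, and then $\bar\rho$ large.

Fill $D$ with a regular grid of $m$ square tiles of side $L$, separated by gaps of width $\sqrt L$. In the first stage, draw $k$ independent configurations $Z_B^{(1)},\dots,Z_B^{(k)}$ from $p_{\bar\eta}(dZ_B\mid Y_B)$, separately for each tile $B$. This stage uses neither the responses nor the downstream model. In the second stage, form
$$p_{\rm TA}(\theta)\propto\pi(\theta)\prod_B\frac1k\sum_{l=1}^k\Omega_\theta\big(Z_B^{(l)}\big),\qquad
\Omega_\theta(Z_B)=e^{N_{\bar\eta}-N_\eta}\prod_{\xi\in Z_B}\frac{\kappa_\eta(\xi)}{\kappa_{\bar\eta}(\xi)}\prod_{j:\,y_j\in B}f_\vartheta(g_j\mid x_j(Z_B)).$$
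Here $N_\eta$ is the expected number of individuals with a record in $B$, and products involving responses run over second-file records. When $\eta$ is known, $\Omega_\theta$ is just the downstream likelihood.

## 3. Equivalence of Two-Stage and Joint Posteriors

We impose two conditions on the downstream model. Write $\dot l(g\mid x)=\nabla_\vartheta\log f_\vartheta(g\mid x)$.

**Condition 1.** The density $f_\vartheta$ is positive and twice continuously differentiable in $\vartheta$. There are functions $\bar f$ and $H\ge1$, with $\int e^{aH}\bar f\,dg<\infty$ for some $a>0$, such that $f_\vartheta\le\bar f$ and $|\nabla^d\log f_\vartheta|\le H$ for $d=1,2$. For designs with the same $u$,
$$|\nabla^d\log f_\vartheta(g\mid x)-\nabla^d\log f_\vartheta(g\mid x')|\le H(g)|x-x'|,\qquad d=0,1,2.$$

Gaussian models whose means have bounded derivatives up to third order satisfy this with $H(g)=C(1+g^2)$.

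**Condition 2.** Let $x$ be the design of an individual at the origin. If $\vartheta\ne\vartheta'$, then $f_\vartheta(\cdot\mid x)\ne f_{\vartheta'}(\cdot\mid x)$ with positive probability. The matrix $I_0(\vartheta)=\rho\nu_2\,\mathrm E\int\dot l\,\dot l^{\mathsf T}f_\vartheta(g\mid x)\,dg$ is nonsingular.

This condition asks only that the downstream model be estimable when $Z$ is known.

To describe the bias of LA, define
$$\Psi(x,x')=\int\{\dot l(g\mid x')-\dot l(g\mid x)\}\{f_\vartheta(g\mid x)-f_\vartheta(g\mid x')\}\,dg.$$
Place two individuals at the origin, with independent record counts $K,\tilde K$ and volumes. Let $x$ be the design of the first, and $x^+$ the design obtained by merging them. Set
$$b(\vartheta)=2\pi\rho^2\,\mathrm E\Big[\Big(\frac1K+\frac1{\tilde K}\Big)K_2\,\Psi(x,x^+);\ K,\tilde K\ge1\Big],\qquad\delta=(b^{\mathsf T}I_0^{-1}b)^{1/2},\tag{2}$$
and let $\varepsilon=\sigma^2\log(e+\sigma^{-2})$.

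**Theorem 3.1** (Sharp threshold for linkage-averaging). *Assume Conditions 1 and 2. Let $\eta$ be known, with $t=0$, fixed $\rho,\nu_1,\nu_2$, and $\sigma=\sigma_n$. Draw $\vartheta$ from the prior and the data from the model. The following limits hold in probability as $n\to\infty$.*

*(a) If $\sigma_n\to0$ and $\sqrt n\,\varepsilon_n\to\omega<\infty$, then*
$$d_{\rm TV}(p_{\rm LA},p_{\rm J})\to2\Phi\{\omega\delta(\vartheta)/2\}-1.$$
*If $\sigma_n\to0$, $\sqrt n\,\varepsilon_n\to\infty$ and $\delta>0$ almost everywhere, the limit is $1$.*

*(b) In the Gaussian growth model, $\delta>0$ everywhere. If $\sigma_n$ stays in a compact subset of $(0,\infty)$, then $d_{\rm TV}(p_{\rm LA},p_{\rm J})\to1$. In that case, under every interior true value $(\beta_0,\tau_0^2)$, there is $c>0$ with $p_{\rm LA}(\tau^2>\tau_0^2+c)\to1$.*

*(c) In the Gaussian growth model with bounded $\sigma_n$, $d_{\rm TV}(p_{\rm LA},p_{\rm J})\to0$ if and only if $\sqrt n\,\varepsilon_n\to0$.*

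For small noise, LA is displaced by about $\varepsilon I_0^{-1}b$, while the joint posterior has width of order $n^{-1/2}$. The logarithm arises because the first stage merges distinct trees at distances up to order $\sigma\sqrt{\log\sigma^{-2}}$. Part (b) agrees with the overestimation of $\tau^2$ reported by DKB. The proof is in Appendix B.

**Theorem 3.2** (Validity of tile-averaging at every noise level). *Assume Conditions 1 and 2, and generate the data from any fixed interior point $\theta_0$ of $\mathcal T$. Let $S_D=\nabla\log p_{\theta_0}(Y,G)$.*

*(a) The limit $I=\lim n^{-1}\mathrm E\,S_DS_D^{\mathsf T}$ exists and is positive definite. Moreover, $S_D/\sqrt n\Rightarrow\mathrm{Normal}(0,I)$ and*
$$\mathrm E\,d_{\rm TV}\Big(p_{\rm J},\ \mathrm{Normal}\big(\theta_0+I^{-1}S_D/n,\ (nI)^{-1}\big)\Big)\to0.$$

*(b) If $k/n\to\infty$, then*
$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathrm E\,d_{\rm TV}(p_{\rm TA},p_{\rm J})=0.$$

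In particular, equal-tailed intervals for any coordinate of $\theta$, computed from $p_{\rm J}$ or $p_{\rm TA}$, attain their nominal frequentist coverage in these limits. Any prescribed accuracy is reached asymptotically with a fixed tile size and, for example, $O(n^2\log n)$ tile-level draws in total.

The proof, in Appendix C, uses two properties of Fisher information. It is nearly superadditive over separated tiles, and it cannot increase when independent records are added. Together they yield a central limit theorem for additive functionals under the linkage posterior (Proposition C.1), which takes the place of correlation decay.

## 4. Discussion and Future Work

For the Gaussian growth model, averaging posteriors reproduces joint inference exactly when $\sqrt n\,\varepsilon\to0$. Averaging likelihoods over tiles reproduces it at any fixed noise level, and the first-stage draws remain reusable.

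Both results assume a correctly specified model and exact first-stage draws. They do not cover rotation, the summing of second-file duplicates, or the growth-rate filter used by DKB. The failure of LA at fixed noise is proved only for the Gaussian growth model with known $\eta$. Tile-averaging requires a density for unlinked responses. Our proof gives no rate in $L$, and its Monte Carlo constant grows rapidly with $L$, so the practical choice of tile size remains open.

## Appendix A. Likelihoods on Windows

Given $X$, the individuals and their responses form a Poisson process $\Xi$ with intensity $\lambda_\theta=\kappa_\eta\prod f_\vartheta(g_j\mid x)$. The pair $(X,\Xi)$ is a shift-covariant function of $X$ and an independent marked Poisson process, so it is mixing. We use the mean ergodic theorem for this pair, including for random continuous functions of $\theta$ with integrable supremum.

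For a square $B$ of side at least one, let $\mathcal C_B$ be the set of individuals with a record in $B$. Let $O_B=(Y_B,G_B)$, and let $\ell_B$ be its log-likelihood given $X$. Write $S_B=\nabla\ell_B$ and $I_B=\mathrm E_\theta S_BS_B^{\mathsf T}$. Put
$$\bar\lambda=2\kappa_{\bar\eta}\prod\bar f(g_j),\qquad h(\xi)=\sum_{j\in\xi}(1+|y_j-s|^2)+\sum H(g_j).$$
Summing over record counts and integrating over $s$ gives, for small $a>0$ and every $A\ge1$,
$$\int_{\mathcal C_B}A^Ke^{ah}\bar\lambda\le C_A|B|,\qquad\int_{\mathcal C_B\cap\mathcal C_{B'}}\bar\lambda\le C|B|e^{-c\,\mathrm{dist}(B,B')^2}.\tag{3}$$
Call a shift-covariant $C^2$ family of intensities on a compact convex parameter set *regular* if $0<\lambda_\theta\le\bar\lambda$ and $|\nabla^d\log\lambda_\theta|\le Ch$ for $d=1,2$. Our model is regular.

We use the Mecke formula and two standard inequalities for a functional $F$ of a Poisson process with intensity $\lambda$. Let $\mathsf D_\xi F$ be the change in $F$ on adding $\xi$. The Poincaré inequality is $\operatorname{Var}F\le\int\mathrm E(\mathsf D_\xi F)^2\lambda$ (Last and Penrose (2018)). If $|\mathsf D_\xi F|\le q(\xi)$, then Wu's (2000) modified log-Sobolev inequality and Herbst's argument give
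$$\log\mathrm Ee^{F-\mathrm EF}\le\int(e^q-1-q)\lambda.\tag{4}$$

**Lemma A.1** (Laplace approximation). *Suppose $n^{-1}\nabla^d\ell_n\to\nabla^dM$ uniformly on $\mathcal T$ in probability for $d=1,2$. Suppose $M\in C^2$ has its unique maximum at an interior point $\theta_0$, with $J=-\nabla^2M(\theta_0)>0$. If $\hat\theta$ maximizes $\ell_n$, the density proportional to $\pi e^{\ell_n}$ is within $o_P(1)$ in total variation of $\mathrm{Normal}(\hat\theta,(nJ)^{-1})$, and*
$$\hat\theta-\theta_0=(J+o_P(1))^{-1}\nabla\ell_n(\theta_0)/n.$$

*Proof.* With probability tending to one, $\ell_n\le\ell_n(\hat\theta)-cn$ outside any fixed neighborhood of $\theta_0$. Inside a small neighborhood, Taylor's theorem shows that $\ell_n(\hat\theta+z/\sqrt n)-\ell_n(\hat\theta)$ is at most $-z^{\mathsf T}Jz/4$ and converges to $-z^{\mathsf T}Jz/2$. Dominated convergence gives the first claim. Expanding $\nabla\ell_n(\hat\theta)=0$ gives the second. ∎

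**Lemma A.2.** *For a regular family, $\ell_B\in C^2$, the variable $\sup_\theta(|\nabla\ell_B|+|\nabla^2\ell_B|)$ is integrable under every $\theta_0$, and $I_B=-\mathrm E_\theta\nabla^2\ell_B$ is continuous. Also*
$$S_B=\mathrm E_\theta\Big[\sum_{\xi\in\Xi\cap\mathcal C_B}\nabla\log\lambda_\theta(\xi)-\int_{\mathcal C_B}\nabla\lambda_\theta\ \Big|\ O_B\Big].\tag{5}$$
*Consequently $\mathrm E_\theta[S_B\mid X]=0$, $\mathrm E_\theta[|S_B|^4\mid X]\le C|B|^2$, and $\mathrm E_\theta[S_D\mid O_B]=S_B$ for $B\subset D$.*

*Proof.* Work given $X$; all bounds are uniform in $X$. Let $Q$ be the Poisson law with intensity $\bar\lambda$ on $\mathcal C_B$. The complete-data density $P_\theta$ relative to $Q$ is bounded by a constant $C_B$. The first two derivatives of $\log P_\theta$ are bounded by $F=C(|B|+\sum_\xi h(\xi))\ge1$, and $\mathrm E_Qe^{aF}<\infty$ for small $a$ by (3).

We may therefore differentiate $p_\theta=\mathrm E_Q[P_\theta\mid O_B]$ twice under the expectation. This gives (5), the information identity, continuity, and the bound $|\nabla^d\ell_B|\le2\mathrm E_\theta[F^2\mid O_B]$.

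It remains to bound this uniformly in $\theta$. Jensen's inequality gives
$$a^2\mathrm E_\theta[F^2\mid O_B]\le\big(1+\log\mathrm E_\theta[e^{aF}\mid O_B]\big)^2,\qquad\log\frac{p_{\theta_0}}{p_\theta}\le C\,\mathrm E_{\theta_0}[F\mid O_B].$$
With $A=\mathrm E_Q[e^{aF}\mid O_B]/p_{\theta_0}$, it follows that
$$0\le\log\mathrm E_\theta[e^{aF}\mid O_B]\le\log C_B+\log^+A+C\,\mathrm E_{\theta_0}[F\mid O_B].$$
The right side is free of $\theta$ and square integrable, since $\mathrm E_{\theta_0}A<\infty$.

The final assertions follow from (5), the fourth moment formula for compensated Poisson sums, and independence of $\Xi$ on disjoint sets. ∎

**Lemma A.3** (Superadditivity of information). *Consider a regular family and $m$ tiles of side $L$ in $D$ with gaps $w\ge1$. Put $T=\sum_BS_B$. Uniformly in $\theta$ and unit vectors $z$,*
$$\mathrm E_\theta\{z^{\mathsf T}(S_D-T)\}^2\le z^{\mathsf T}(I_D-mI_B)z+CmL^3e^{-cw^2}.\tag{6}$$
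*The limit $I=\lim_{|B|\to\infty}I_B/|B|$ exists, and is nonsingular if some $I_B$ is. For $w=\sqrt L$,*
$$\lim_{L\to\infty}\limsup_{n\to\infty}n^{-1}\mathrm E_\theta|S_D-T|^2=0.\tag{7}$$

*Proof.* Let $B,B'$ be tiles at distance $d$. Resample $\Xi$ on $\mathcal C_B\cap\mathcal C_{B'}$ and recompute $S_{B'}$. Given $X$, the new score is independent of $S_B$. By (3), it differs from the old one with probability at most $CL^2e^{-cd^2}$. Hölder's inequality and Lemma A.2 give $|\mathrm E\,S_BS_{B'}^{\mathsf T}|\le CL^3e^{-cd^2/2}$. Summing over pairs,
$$\mathrm E(z^{\mathsf T}T)^2\le m\,z^{\mathsf T}I_Bz+CmL^3e^{-cw^2}.$$
Since $\mathrm E\,S_DT^{\mathsf T}=mI_B$, this proves (6).

The left side of (6) is nonnegative, and $m/n\to(L+w)^{-2}$. Hence
$$\liminf_n\frac{z^{\mathsf T}I_Dz}{n}\ge\frac{z^{\mathsf T}I_Bz-CL^3e^{-cw^2}}{(L+w)^2}.$$
Taking $w=\sqrt L\to\infty$ shows that the lower limit of $z^{\mathsf T}I_Bz/|B|$ is at least its upper limit, which is finite. So $I$ exists, and (7) follows from (6). Fixing $L$ and taking $w$ large proves the claim about nonsingularity. ∎

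**Lemma A.4.** *In our model, let $\theta_0$ be interior. For all large $B$, $I_B(\theta_0)$ is nonsingular and no other $\theta$ gives $O_B$ the same law.*

*Proof.* Let $\lambda^\circ_\theta$ be the image of $\lambda_\theta$ after forgetting latent locations. For a function $0\le v\le1$ of a record that equals one outside a bounded window,
$$\log\mathrm E_\theta\Big[\prod_jv(j)\ \Big|\ X\Big]=\int\Big(\prod_{j\in\xi}v(j)-1\Big)\lambda^\circ_\theta.$$
These integrals determine any signed measure that is finite on each $\mathcal C_B$. Indeed, scaling $v$ inside the window separates the terms with each number of visible records, polarization determines each term, and the window can then be enlarged.

Thus, if $\theta$ and $\theta_0$ give the same law in all windows, $\lambda^\circ_\theta=\lambda^\circ_{\theta_0}$ almost surely. The rates of the types $(K_1,K_2)=(1,0),(0,1),(1,1)$ determine $\rho,\nu_1,\nu_2$. The displacement in type $(1,1)$ determines $t$ and $\sigma$. Given its record locations, an individual's latent location is Gaussian about their aligned mean, with covariance $\sigma^2\mathrm{Id}/K$. Gaussian convolution is injective on bounded functions, so the response laws agree at almost every design. Condition 2 gives $\theta=\theta_0$.

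If $z^{\mathsf T}S_B=0$ for all $B$, the same argument applied to $z^{\mathsf T}\nabla\lambda^\circ_{\theta_0}$ gives $z=0$. The null spaces of $I_B$ decrease with $B$, so they are eventually trivial. One window therefore separates $\theta_0$ from all other points in a neighborhood. Outside that neighborhood, the compact sets of unseparated parameters decrease to the empty set, so they are eventually empty. ∎

## Appendix B. Proof of Theorem 3.1

Let $Z$ be the true configuration. Let $Z'$ be drawn from $p(\cdot\mid Y)$, independently of everything else given $Y$. Then $(Z,Z')$ is exchangeable given $Y$; this is the Nishimori identity. Write $x_j,s_j$ and $x_j',s_j'$ for the designs and latent locations assigned to record $j$. Put $\ell(\vartheta;Z)=\sum_j\log f_\vartheta(g_j\mid x_j)$, and fix an interior true value $\vartheta_0$.

**Lemma B.1.** *If $\sigma\to0$, then $\sup_\vartheta|\nabla^d\ell(\vartheta;Z')-\nabla^d\ell(\vartheta;Z)|=o_P(n)$ for $d=1,2$. With $\Delta=n\varepsilon+\sqrt n$,*
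$$\nabla\ell(\vartheta_0;Z')-\nabla\ell(\vartheta_0;Z)=n\varepsilon\,b(\vartheta_0)+o_P(\Delta).\tag{8}$$

*Proof.* Expectations are conditional on $X$, and the bounds are uniform in $X$.

*Step 1: components.* Let $r=4\sqrt\varepsilon$, and join observed records at distance at most $r$. Call an individual *long* if two of its records are farther apart than $r$. For a given pair of its records, this has probability $e^{-r^2/4\sigma^2}\le\sigma^8$. Call a component *interior* if its distance from $\partial D$ exceeds $r$. Call it *simple for $Z$* if it is interior, meets no long individual, and consists of at most two individuals.

A record in a nonsimple component has one of three properties: its individual belongs to a connected triple; its individual is long or adjacent to a long one; or it lies within $4r$ of $\partial D$. By the Mecke formula, the expected number of such records is
$$O(nr^4+n\sigma^8+\sqrt n\,r)=o(\Delta).\tag{9}$$
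The same bound holds for $Z'$. Exchangeability also gives
$$\mathrm E\sum_j|s_j-s_j'|^2\le4\,\mathrm E\sum_j|s_j-y_j|^2\le Cn\sigma^2.\tag{10}$$
Counting pairs instead of triples shows that, apart from $O(nr^2+\sqrt n\,r)$ records in expectation, every component is one whole individual under both configurations. Condition 1 and (10) now give the first claim.

*Step 2: local draws.* On each interior component, independently choose a partition with probability proportional to the product, over its blocks $A$, of
$$w(A)=\rho e^{-\nu_1-\nu_2}\Big(\prod_{j\in A}\nu_{i(j)}\Big)\frac{\exp\{-\sum_{j\in A}|y_j-\bar y_A|^2/2\sigma^2\}}{|A|(2\pi\sigma^2)^{|A|-1}}\,\mathbf 1\{\operatorname{diam}A\le r\}.$$
Give block $A$ a latent location from $\mathrm{Normal}_2(\bar y_A,\sigma^2\mathrm{Id}/|A|)$, and call the result $\hat Z$.

Given $Y$ and the long individuals of $Z'$, the Poisson density of the other individuals factorizes over components. On interior components meeting no long individual, it gives exactly the law just described. We may therefore couple the draws so that $\hat Z=Z'$ on those components.

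Let $U$ be the sum of $\dot l(g_j\mid\hat x_j)-\dot l(g_j\mid x_j)$ over components that are simple for $Z$ and have at most two blocks under $\hat Z$. By (9), $U$ differs from the left side of (8) by $o(\Delta)$ in $L^1$.

*Step 3: the mean.* Restrict to components simple for both $Z$ and $Z'$. Averaging over responses and using exchangeability gives
$$\mathrm EU=\tfrac12\mathrm E\sum_j\Psi(x_j,x_j')+o(\Delta).$$
On components where the partitions agree, $|\Psi|\le C|s_j-s_j'|^2$. By (10), these contribute $O(n\sigma^2)=o(n\varepsilon)$. Let $M_{ab}$ be the expected sum of $\Psi$ over components with different partitions having $a$ and $b$ blocks. Since $M_{12}=M_{21}$,
$$\mathrm EU=M_{21}+\tfrac12M_{22}+o(\Delta).$$
By (9), we may compute these terms with $\hat Z$ in place of $Z'$.

Consider two true individuals at $s$ and $s+\sqrt\varepsilon z$, holding their counts and standardized location errors fixed. The probability of another record within distance $r$ of theirs tends to zero. For $|z|>4$ they eventually form separate components. For $0<|z|<4$ they form one component, and the log weight ratio of the merged partition to the true partition is
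$$\Big\{1-\frac{K\tilde K}{2(K+\tilde K)}|z|^2+o(1)\Big\}\log\sigma^{-2}.$$
Every other partition has weight negligible relative to the true one. With three or more blocks, the ratio is $O(\sigma^2)$. With two blocks, some block mixes the two individuals, so its sum of squares divided by $\sigma^2$ diverges.

Hence, with probability tending to one, $\hat Z$ merges the pair if $|z|^2<2(1/K+1/\tilde K)$ and returns the true partition if the inequality is reversed.

The Mecke formula weights these pairs by $\tfrac12\rho^2\varepsilon\,ds\,dz$. Dominated convergence applies because $\Psi$ is bounded and the integrand vanishes when $|z|$ exceeds $4$ plus twice the largest standardized error. The merging disk has area $2\pi(1/K+1/\tilde K)$, and the two individuals contribute symmetrically. Therefore
$$M_{22}=o(\Delta),\qquad M_{21}=\varepsilon\int_Db_{X(s)}\,ds+o(\Delta),$$
where $b_v$ is the expression for $b$ in (2) with the covariate fixed at $v$. By the ergodic theorem, the integral is $nb+o_P(n)$.

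*Step 4: the variance.* Generate each local draw from an independent uniform mark attached to the lexicographically first record of its component. Then $U$ is a Poisson functional. Adding an individual $\xi$ changes it by at most $4\sum H(g_j)$, summed over records within $4r$ of those of $\xi$. This bound has fourth moment at most $Ch(\xi)^4$.

With probability $1-O(Kr^2)$, no other record lies within $r$ of those of $\xi$, and the change is the contribution of $\xi$ alone. That contribution tends to zero in probability, uniformly in $s$: finer partitions have relative weight $O(\sigma^2)$, and the sampled location is within $O_P(\sigma)$ of $s$. Dominated convergence and the Poincaré inequality give $\operatorname{Var}U=o(n)$. This proves (8). ∎

We also need an elementary bound. Given the data, the true $\vartheta$ has law $p_{\rm J}$. Draw $\tilde\vartheta\sim p_{\rm LA}$ independently. Their product law dominates $\mu\otimes\mu$, where $\mu=p_{\rm J}\wedge p_{\rm LA}$. Thus every antisymmetric function $\mathcal A$ satisfies
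$$\Pr\{\mathcal A(\vartheta,\tilde\vartheta)\le0\}\ge\tfrac12\mathrm E\{1-d_{\rm TV}(p_{\rm LA},p_{\rm J})\}^2.\tag{11}$$

*Proof of (a).* Up to $o_P(n)$, the derivatives of $\ell(\cdot;Z)$ are sums over individuals with $s\in D$, and these sums do not involve $\sigma$. By the ergodic theorem and Condition 2, Lemma A.1 applies with $J=I_0$. By Lemma B.1 it also applies to $\ell(\cdot;Z')$. Conditional independence of the responses gives $\nabla\ell(\vartheta_0;Z)=O_P(\sqrt n)$.

Suppose $\omega<\infty$, and let $\hat\vartheta$ maximize $\ell(\cdot;Z)$. Using (8) and averaging over $Z'$, we obtain, up to $o_P(1)$ in total variation,
$$p_{\rm AD}(\cdot\mid Z,G)\approx\mathrm{Normal}(\hat\vartheta,(nI_0)^{-1}),\qquad p_{\rm LA}\approx\mathrm{Normal}\big(\hat\vartheta+\omega I_0^{-1}b/\sqrt n,\ (nI_0)^{-1}\big).$$
Translate $p_{\rm LA}$ by $-\omega I_0^{-1}b/\sqrt n$, evaluating the continuous function $I_0^{-1}b$ at the mean of $p_{\rm LA}$, which is consistent. The result $Q_n$ depends only on $(Y,G)$. Integrating over the prior and using (1),
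$$\mathrm E\,d_{\rm TV}(p_{\rm J},Q_n)\le\mathrm E\,d_{\rm TV}(p_{\rm AD}(\cdot\mid Z,G),Q_n)\to0.$$
So $p_{\rm J}$ is close to the first normal law. The distance between the two normal laws is $2\Phi(\omega\delta/2)-1$.

If $\sqrt n\,\varepsilon\to\infty$, Lemmas A.1 and B.1 give $(\tilde\vartheta-\vartheta)/\varepsilon\to I_0^{-1}b(\vartheta)$ in probability. Take $\mathcal A(\vartheta,\vartheta')=(\vartheta'-\vartheta)^{\mathsf T}\{b(\vartheta)+b(\vartheta')\}$. Then $\mathcal A(\vartheta,\tilde\vartheta)/\varepsilon\to2\delta^2>0$, and (11) finishes the proof. ∎

*Proof of (b).* If $x'$ has positive volume, the $\tau^2$ coordinate of $\int\dot l(g\mid x')f_\vartheta(g\mid x)\,dg$ is
$$\frac{\mathrm E[(g-m_\beta(x'))^2\mid x]-\tau^2}{2\tau^4}.$$
This is nonnegative, and positive if $x$ has zero volume. If $x'$ has zero volume, the score is zero. Hence the $\tau^2$ coordinate of $b$ is positive, and $\delta>0$.

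Now let $\sigma_n$ stay in a compact subset of $(0,\infty)$. Let $A(Z)$ be the set of second-file records in $D$ whose design has $u>0$. Fill $D$ with unit cells. Call an individual *light* if its records lie in one cell and it has at most one in each file. Reveal all other individuals, together with the records of the light individuals without their linkage. This determines $Y$.

Cells contain exactly one light record from each file independently, with probability at least $c$. Given the revealed information and $Z'$, these pairs are true links independently, with odds $e^{\nu_1+\nu_2}\phi_{2\sigma^2}(y_1-y_2)/\rho$. The odds are bounded away from zero and infinity. Thus $|A(Z)\triangle A(Z')|\ge cn$ with probability tending to one. The two sets have the same expected size, and each size has variance $O(n)$. Consequently $|A(Z')\setminus A(Z)|\ge cn$ with probability tending to one.

Put $N=|A(Z')|$, which is of order $n$, and $\mathrm{RSS}(\beta)=\sum_{j\in A(Z')}(g_j-m_\beta(x_j'))^2$. Given $(Z,Z')$, its mean is at least $N\tau_0^2+c_0^2|A(Z')\setminus A(Z)|$. Chebyshev's inequality on a finite net and the Lipschitz bound show that it differs from this conditional mean by $o_P(n)$, uniformly in $\beta$. So, for some $c>0$, $\min_\beta\mathrm{RSS}(\beta)\ge N(\tau_0^2+4c)$ with probability tending to one. Decrease $c$ so that $\tau_0^2+3c$ is an admissible variance.

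Given $\beta$, the unnormalized log posterior density of $v=\tau^2$ is $-\tfrac N2\log v-\mathrm{RSS}(\beta)/2v+O(1)$. Its main term has slope at least $c'n$ on $v\le\tau_0^2+3c$. Comparison with $[\tau_0^2+2c,\tau_0^2+3c]$ shows that $\{v\le\tau_0^2+c\}$ has exponentially small mass. Averaging over $\beta$ and $Z'$ proves the overestimation claim. Finally, apply (11) with $\mathcal A=\tilde\tau^2-\tau^2$. ∎

Part (c) follows from (a) and (b) by passing to subsequences along which $\sigma_n$ and $\sqrt n\,\varepsilon_n$ have limits, possibly infinite. ∎

## Appendix C. Proof of Theorem 3.2

We transfer local asymptotic normality from the complete data to the observed data, a problem studied in general by Le Cam and Yang (1988).

Write $\lambda=\lambda_{\theta_0}$. For a real shift-invariant function $\psi(X,\xi)$ with $|\psi|\le Ch$, put
$$W=n^{-1/2}\Big(\sum_{\xi\in\Xi\cap\mathcal C_D}\psi(\xi)-\int_{\mathcal C_D}\psi\lambda\Big),\qquad V=\mathrm E[W\mid O_D].$$
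By the ergodic theorem, $n^{-1}\int_{\mathcal C_D}\psi^2\lambda$ converges in probability to a constant $J_\psi$. The Poisson exponential formula and (3) give $\mathrm Ee^{aW}\to e^{a^2J_\psi/2}$ for every real $a$. Therefore $e^{aW}$ is uniformly integrable for large $n$. By Jensen's inequality, so are $e^{aV}$ and $e^{a(W-V)}$.

Suppose $\log(\lambda_n/\lambda)=\psi/\sqrt n+O(h/n)$. The complete-data likelihood ratio $\mathcal L_n$ satisfies
$$\log\mathcal L_n=\sum_\xi\log\frac{\lambda_n}{\lambda}-\int_{\mathcal C_D}(\lambda_n-\lambda)=W-J_\psi/2+o_P(1).$$
Since $\mathrm E\mathcal L_n=1$, Scheffé's argument gives $\mathrm E|\mathcal L_n-e^{W-J_\psi/2}|\to0$. Hence the observed-data ratio $R_n=\mathrm E[\mathcal L_n\mid O_D]$ is uniformly integrable, and
$$\mathrm E\big|R_n-e^{-J_\psi/2}\,\mathrm E[e^W\mid O_D]\big|\to0.\tag{12}$$

**Proposition C.1** (Posterior central limit theorem). *The limit $I_\psi=\lim\mathrm EV^2$ exists, and $V\Rightarrow\mathrm{Normal}(0,I_\psi)$. The conditional law of $W-V$ given $O_D$ converges weakly in probability to $\mathrm{Normal}(0,J_\psi-I_\psi)$.*

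*Proof.* First suppose $0\le\psi\le1$, and consider the regular family
$$\lambda^q=(1+q\psi)\lambda,\qquad|q|\le1/2.$$
Superscripts $q$ refer to this family. By (5), $V=S_D^0/\sqrt n$, so $I_\psi$ exists by Lemma A.3.

Let $0\le q<1/2$. For small $v$, data from $\lambda^{q+v}$ can be produced from data from $\lambda^v$ by adding the records of an independent Poisson process with intensity $q\psi\lambda$. This operation does not depend on $v$, so it cannot increase Kullback–Leibler divergence. Expanding that divergence to second order in $v$ gives
$$I_D^q\le I_D^0.\tag{13}$$
Fix $a\ge0$. Combining (6), (13) and continuity of $I_B^q$,
$$\limsup_n\ \sup_{0\le q\le a/\sqrt n}n^{-1}\mathrm E_q(S_D^q-T^q)^2\le e_L:=I_\psi-\frac{I_B^0-CL^3e^{-cL}}{(L+\sqrt L)^2},$$
and $e_L\to0$. If $R(q)$ denotes the observed likelihood ratio against $q=0$, it follows that
$$\limsup_n\mathrm E_0\int_0^{a/\sqrt n}R(q)\,|S_D^q-T^q|\,dq\le a\sqrt{e_L}.\tag{14}$$
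On this interval, Jensen's inequality and $\log(1+x)\ge x-x^2/2$ for $x\ge0$ give
$$\log R(q)\ge-\mathrm E_0\big[a|W|+a^2|\Xi\cap\mathcal C_D|/2n\ \big|\ O_D\big].$$
The right side is free of $q$ and bounded in $L^1$. We may therefore remove the factor $R(q)$ from (14), in probability. Thus the full and summed-tile log-likelihood ratios at $q=a/\sqrt n$ differ by a quantity that vanishes in probability as $n\to\infty$ and then $L\to\infty$.

By Lemma A.2, Taylor's theorem and the ergodic theorem, the summed-tile log ratio is
$$\frac{aT^0}{\sqrt n}-\frac{a^2I_B^0}{2(L+\sqrt L)^2}+o_P(1).$$
Using (7), we obtain $\log R(a/\sqrt n)=aV-a^2I_\psi/2+o_P(1)$. Together with (12) and $\mathrm ER=1$, this yields
$$\mathrm E[e^{a(W-V)}\mid O_D]\xrightarrow{P}e^{a^2(J_\psi-I_\psi)/2},\qquad\mathrm Ee^{aV}\to e^{a^2I_\psi/2}.\tag{15}$$

For bounded $\psi$ of either sign, apply (15) to every nonnegative combination of $\psi^+$ and $\psi^-$. The variables $W,V$ are linear in $\psi$, and $I_\psi,J_\psi$ are quadratic. We therefore have centered laws on $\mathbb R^2$ whose Laplace transforms converge to Gaussian transforms on the nonnegative quadrant.

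Such laws are tight, because centering and the transform bounds control their first absolute moments. Every limit point has the Gaussian transform on the open quadrant, and this determines it by analytic continuation. For the conditional laws, apply this argument along subsequences on which convergence holds almost surely at all rational points. Taking the difference of the two coordinates proves the claim for bounded $\psi$.

Finally, by (3), truncating $\psi$ changes $W$ and $V$ by arbitrarily little in $L^2$, uniformly in $n$. The general case follows. ∎

*Proof of Theorem 3.2(a).* Lemmas A.3 and A.4 give the existence and positivity of $I$. Apply Proposition C.1 with $\psi=z^{\mathsf T}\nabla\log\lambda_{\theta_0}$. By the Cramér–Wold device, $S_D/\sqrt n\Rightarrow\mathrm{Normal}(0,I)$. Let $R_n(z)$ be the likelihood ratio of $\theta_0+z/\sqrt n$ to $\theta_0$. The proposition, (12) and uniform integrability give
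$$\mathrm E|R_n(z)-R_n^*(z)|\to0,\qquad R_n^*(z)=\exp\{z^{\mathsf T}S_D/\sqrt n-z^{\mathsf T}Iz/2\}.\tag{16}$$

We control large $z$ by Le Cam's testing argument (van der Vaart (1998), Chapter 10). Fix a tile size as in Lemma A.4. There is a bounded vector statistic $U(O_B)$ with
$$|\mathrm E_\theta U-\mathrm E_{\theta_0}U|\ge4c_1|\theta-\theta_0|\quad\text{on }\mathcal T$$
for some $c_1>0$. A truncated score achieves this near $\theta_0$, and finitely many indicators handle the rest by compactness.

Let $\bar U$ be its average over tiles, and put $u_n(\theta)=\mathrm E_\theta[\bar U\mid X]$. The ergodic theorem applied to $\nabla u_n$ shows that, with probability tending to one, $|u_n(\theta)-u_n(\theta_0)|\ge2c_1|\theta-\theta_0|$ for all $\theta$. Adding an individual changes $m\bar U$ by at most $CK$. Hence (3), (4) and boundedness of $\bar U$ give
$$\Pr\nolimits_\theta\{|\bar U-u_n(\theta)|>v\mid X\}\le Ce^{-cnv^2}.$$
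Let $\mathcal E_A$ be the event that the separation holds and $|\bar U-u_n(\theta_0)|\le c_1A/\sqrt n$. Then
$$\Pr(\mathcal E_A^c)\le Ce^{-cA^2}+o(1),\qquad\mathrm E[\mathbf 1_{\mathcal E_A}R_n(z)]\le Ce^{-c|z|^2}\quad(|z|>A).$$
Use (16) and dominated convergence on $|z|\le A$, and then let $A\to\infty$. With $\pi=0$ outside $\mathcal T$, this gives
$$\int\big|\pi(\theta_0+z/\sqrt n)R_n(z)-\pi(\theta_0)R_n^*(z)\big|\,dz\xrightarrow{P}0.\tag{17}$$
Since $\int R_n^*\ge c$, normalization proves (a). ∎

*Proof of Theorem 3.2(b).* Let $p_{\rm T}\propto\pi\exp(\sum_B\ell_B)$ and $J_L=I_B/(L+\sqrt L)^2$. For large fixed $L$, Lemmas A.1, A.2 and A.4 show that $p_{\rm T}$ is within $o_P(1)$ of $\mathrm{Normal}(\theta_0+J_L^{-1}T/n,(nJ_L)^{-1})$. Since $J_L\to I$, part (a) and (7) imply
$$\lim_L\limsup_n\mathrm E\,d_{\rm TV}(p_{\rm T},p_{\rm J})=0.\tag{18}$$

It remains to control the Monte Carlo error. Let $\mathrm E_*$ average over the first-stage draws. Then $\mathrm E_*\Omega_\theta=p_\theta(Y_B,G_B)/p_{\bar\eta}(Y_B)$. Put $\chi_B(\theta)=\mathrm E_*\Omega_\theta^2/(\mathrm E_*\Omega_\theta)^2$. Since $\Omega_\theta\le e^{N_{\bar\eta}}\prod\bar f(g_j)$,
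$$\mathrm E_\theta\chi_B(\theta)\le e^{N_{\bar\eta}}\,\mathrm E_{\bar\eta}\Big(\int\bar f\Big)^{n_2(B)}\le C_L,$$
where $n_2(B)$ counts second-file records in $B$. The last bound follows from (3).

Let $\Pi(\theta)$ be the product over tiles of the simulated likelihood divided by its mean. Independence of the draws gives
$$\mathrm E_*|\Pi(\theta)-1|\le\Gamma(\theta):=\min\Big\{2,\ \big(e^{\sum_B\chi_B(\theta)/k}-1\big)^{1/2}\Big\}.$$
Because $m/k\to0$, we have $\sup_\theta\mathrm E_\theta\Gamma(\theta)\to0$. Also $p_{\rm TA}\propto\Pi\,p_{\rm T}$, so
$$\mathrm E_*d_{\rm TV}(p_{\rm TA},p_{\rm T})\le\int\Gamma\,dp_{\rm T}\le2d_{\rm TV}(p_{\rm T},p_{\rm J})+\int\Gamma\,dp_{\rm J}.$$
By (17), with probability tending to one the last integral is at most
$$2p_{\rm J}(\sqrt n|\theta-\theta_0|>A)+C\int_{|z|\le A}\Gamma(\theta_0+z/\sqrt n)R_n(z)\,dz.$$
The second term has expectation at most $C_A\sup_\theta\mathrm E_\theta\Gamma(\theta)\to0$. By (a), the first vanishes in expectation as $n\to\infty$ and then $A\to\infty$. Together with (18), this proves (b). ∎
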